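\documentclass[aps,pre,onecolumn,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb,bm}

\begin{document}

\title{Sharp recurrence bounds and critical biases for random walks in arbitrary landscapes at any step number}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Closed forms are known for the survival and last-return probabilities of a 1D random walk with uniform bias, along with a critical bias, tending to $1/\sqrt3$, at which the last-return distribution loses its final peak. We extend this theory to nonuniform landscapes and to higher dimensions. For site-dependent jump probabilities, we prove that a bound on the bias of each bond turns the uniform closed forms into sharp bounds on the survival probability and on every ratio of consecutive last-return probabilities. This holds for any step number and starting site, and carries the known critical bias over to nonuniform tracks. We then obtain the exact condition for the last-return distribution to decay monotonically on any reversible bipartite network. In $d$ dimensions the critical bias tends to $1/\sqrt{2d+1}$, and on the square lattice we give it and the survival probability explicitly at every step number. Finally, we show that in a nonuniform landscape the value $1/\sqrt3$ splits into three optimal constants. A bias of at least $3/5$ at every site guarantees monotonic decay at all lengths. On a periodic track, such decay from every site requires a speed of at least $1/2$, and at least the entropy production of the uniform walk with bias $1/\sqrt3$.
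\end{abstract}

\maketitle

Much of the classical theory of random walks concerns long times. P\'olya's theorem decides whether a walker eventually revisits its origin, and the arcsine law says that an unbiased walker's last visit most likely falls near the beginning or the end of the walk~\cite{Polya,Feller}. At finite step number $N$, Mookerjee and Kostinski~\cite{MK1} treated a 1D walker that jumps right and left with fixed probabilities $p$ and $q$. They obtained closed forms, in terms of the bias $B=p-q$, for the survival probability $S(N,B)$ of not returning within $N$ steps and for the probability of last return (PLR). They also found that the PLR loses its peak at the end of the walk above a critical bias. For a walker started $m$ sites from the origin, with $N-m$ even, their subsequent work~\cite{MK2} gives
\begin{equation}
B_c^2(N,m)=\frac{N^2-2N+m^2}{3N^2-2N-m^2}\,.
\label{Bc}
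\end{equation}
This equals $(n-1)/(3n-1)$ for $m=0$ and $N=2n$, and tends to $1/3$ for long walks. Eq.~\ref{Bc} comes from comparing the last two values of the PLR, so by itself it is only a necessary condition for monotonic decay. It is also tied to one dimension and to a uniform bias. Related finite-time results, on confined biased walks~\cite{SG} and on the ordering of first return times of unbiased lattice walks~\cite{HTY}, likewise assume that the jump probabilities do not vary in the bulk.

Uniformity is a real restriction for molecular motors, the application proposed in Ref.~\cite{MK1}. A motor cycles through several internal states~\cite{KF}, and it may move along a heteropolymer such as DNA~\cite{Kafri}. Paths with the same length and endpoints then have different probabilities, and counting them is no longer enough. Here we show that sharp statements can still be made at every step number. We begin with arbitrary 1D tracks, then pass to networks in any dimension, and finally ask how much bias, speed and dissipation monotonic decay entails. Throughout, ``monotonic'' means nonincreasing. The four longer proofs are given in the Supplementary Material at the end.

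Consider a walker that jumps from site $x$ to $x+1$ with probability $0<p_x<1$, and to $x-1$ with probability $q_x=1-p_x$. We call the sequence $\{p_x\}$ a track and assume nothing else about it. To the bond between $x$ and $x+1$ we assign the number
\begin{equation}
b_x=1-4p_xq_{x+1}\,.
\label{bond}
\end{equation}
On a uniform track $b_x=B^2$, so $b_x$ acts as a local squared bias, although it can be negative on a bond that traps the walker. Quantities with an argument $B$, where $|B|<1$, will refer to the uniform track.

For a walker started at the origin, let $F(2j)$ be the probability of first return at step $2j$. The survival probability is $S(2j)=S(2j+1)=1-\sum_{i=1}^jF(2i)$. We also need the conditional probability of return, $h_j=F(2j)/S(2j-2)$. A closed path crosses each bond equally often in the two directions, so a closed path of $2j$ steps has a probability equal to a product of $j$ factors $(1-b_x)/4$. Comparing path by path, if $b_x\ge B^2$ for all $x$, then
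\begin{equation}
F(2j)\le F(2j,B),\qquad S(N)\ge S(N,B),\qquad h_j\le h_j(B)\,.
\label{Sbound}
\end{equation}
All three inequalities are reversed if $b_x\le B^2$ for all $x$.

The last return is more delicate. Let the walker start at distance $m\ge0$ from the origin, and let $u_m(T)$ be its probability to be at the origin at step $T$. We take $N-m\ge2$ to be even, since otherwise the final step cannot reach the origin and may be dropped. The probability that the last visit occurs at step $T=m,m+2,\dots,N$ is
\begin{equation}
\text{PLR}(T)=u_m(T)\,S(N-T)\,.
\label{PLR}
\end{equation}
For $m=0$ we include the term $T=0$, in which the walker never returns, so that the PLR sums to one. The shape of the PLR is set by the ratios
\begin{equation}
\frac{\text{PLR}(T)}{\text{PLR}(T-2)}=\frac{u_m(T)}{u_m(T-2)}\,\frac{1}{1-h_j},\qquad j=\frac{N-T}{2}+1\,.
\label{ratio}
\end{equation}
A path-by-path comparison does not control the first factor, because it moves the numerator and the denominator in the same direction.

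We therefore relate paths of different lengths to each other, using the following growth property. \emph{A uniformly chosen path of $T-2$ steps between two given sites can be turned into a uniformly chosen path of $T$ steps between those sites by randomly inserting one adjacent pair of steps, $(+1,-1)$ or $(-1,+1)$.} For closed paths that stay on one side of their starting point, this is equivalent to a theorem of Luczak and Winkler on growing random binary trees~\cite{LW}, since extended to other trees by Fleurat~\cite{Fleurat}. In Supplement S1 we adapt their recursive method to unconstrained paths with any endpoints.

Let $W$ be the probability of the shorter path on the actual track, and let $X$ be the bond crossed by the inserted pair. The insertion leaves every other jump at its original location, so the longer path has probability $W(1-b_X)/4$. Write $\mathbb E$ for the average over the uniform path and the insertion, and let $k=(T-m)/2$. Then
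\begin{equation}
u_m(T-2)=\binom{T-2}{k-1}\mathbb E[W],\qquad u_m(T)=\frac14\binom{T}{k}\mathbb E[W(1-b_X)]\,.
\end{equation}
Dividing gives an identity valid on every track:
\begin{equation}
\frac{u_m(T)}{u_m(T-2)}=c_m(T)\,\big(1-\langle b\rangle_T\big),\qquad c_m(T)=\frac{T(T-1)}{T^2-m^2}\,.
\label{key}
\end{equation}
Here $\langle b\rangle_T=\mathbb E[Wb_X]/\mathbb E[W]$ is a weighted average of the $b_x$. The weights depend on the track, but they are nonnegative and sum to one. Inserting Eqs.~\ref{Sbound} and \ref{key} into Eq.~\ref{ratio} yields our first main result:
\begin{equation}
b_x\ge B^2\ \text{for all }x\quad\Longrightarrow\quad
\frac{\text{PLR}(T)}{\text{PLR}(T-2)}\le\frac{\text{PLR}(T,B)}{\text{PLR}(T-2,B)}\,.
\label{compare}
\end{equation}
The inequality is reversed if $b_x\le B^2$ for all $x$. It holds for every $N$ and $m$ and every $T=m+2,\dots,N$, with equality on the uniform track. The closed forms of Refs.~\cite{MK1,MK2} thus bound the slope of $\ln\text{PLR}$ at every step on a nonuniform track. For $m=0$, Eq.~\ref{compare} says that two normalized distributions have a monotonic ratio, so they cross at most once and the cumulative of the PLR lies above that of the uniform walk. Setting $B=0$ gives a comparison with the discrete arcsine law.

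To find the critical bias, we must also know whether the last two values of the PLR decide its shape. For $m=0$ they do, and the argument works in any dimension. By a network we mean an infinite connected graph in which each site has finitely many neighbors and each bond has jump probabilities $P_{xy},P_{yx}>0$. We take the graph to be bipartite, so that returns occur only at even steps. A network is reversible if every closed path has the same probability as its time reverse. This includes every 1D track, and every walk that obeys detailed balance in a potential, however rough or tilted.

On a reversible network, the probability of a closed path is the product along it of the symmetric weights $J_{xy}=\sqrt{P_{xy}P_{yx}}$. Let $e$ be the unit vector at the origin, and let $\tilde J$ be $J$ with the origin's row and column set to zero. Writing $u=u_0$, we have
\begin{equation}
u(2k)=\|J^ke\|^2,\qquad F(2k)=\|\tilde J^{\,k-1}Je\|^2\,.
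\end{equation}
For any symmetric matrix $M$, the Cauchy--Schwarz inequality gives $\|M^kf\|^2=\langle M^{k-1}f,M^{k+1}f\rangle\le\|M^{k-1}f\|\,\|M^{k+1}f\|$. Both sequences are therefore log-convex in $k$, which is a classical property of reversible chains~\cite{Keilson}. Sums of log-convex sequences are log-convex, again by Cauchy--Schwarz, so the same holds for $S(2j)=S(\infty)+\sum_{i\ge1}F(2j+2i)$.

By Eq.~\ref{PLR}, the PLR is then a product of two positive log-convex sequences. Its ratios in Eq.~\ref{ratio} never decrease with $T$, and the last one is the largest. Since $h_1=u(2)$, on every reversible network
\begin{equation}
\text{the PLR of a $2n$-step walk is monotonic}\quad\Longleftrightarrow\quad\frac{u(2n)}{u(2n-2)}+u(2)\le1\,.
\label{criterion}
\end{equation}
The ratio $u(2n)/u(2n-2)$ is nondecreasing in $n$, with limit $\rho^2=\lim_n u(2n)^{1/n}$. Hence
\begin{equation}
\text{the PLR is monotonic at all lengths}\quad\Longleftrightarrow\quad\rho^2+u(2)\le1\,.
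\label{all}
\end{equation}

For $m>0$ the PLR need not be log-convex, since the walker takes time to reach the origin. In Supplement S2 we prove instead that, on a uniform track, the steps $T$ with $\text{PLR}(T,B)\le\text{PLR}(T-2,B)$ form a single interval. The PLR can thus only rise, fall and rise again, with some of these stages possibly absent. If it does not rise at the last step, it is monotonic from its maximum onward.

We can now locate the threshold on an arbitrary track. Set $T=N$ in Eq.~\ref{ratio}, and use Eq.~\ref{key} together with $h_1=(2-b_{-1}-b_0)/4$. The condition $\text{PLR}(N)\le\text{PLR}(N-2)$ becomes $[c_m(N)+\frac12](1-\bar b)\le1$, that is,
\begin{equation}
\bar b\equiv\frac{4c_m(N)\langle b\rangle_N+b_{-1}+b_0}{4c_m(N)+2}\ \ge\ \frac{2c_m(N)-1}{2c_m(N)+1}=B_c^2(N,m)\,.
\label{trackBc}
\end{equation}
The quantity $\bar b$ is again a weighted average of the $b_x$. Therefore \emph{the final peak is absent on every track with all $b_x\ge B_c^2$, and present on every track with all $b_x<B_c^2$}, however the bonds are arranged. In the first case, for $m=0$, the entire PLR is monotonic by Eq.~\ref{criterion}. For $m>0$, Eq.~\ref{compare} shows that it is monotonic from the step at which $\text{PLR}(T,B_c)$ has its maximum. The uniform special case proves the monotonic decay reported in Refs.~\cite{MK1,MK2}.

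From here on we set $m=0$. Eq.~\ref{criterion} also gives the critical bias in higher dimensions. Consider the $d$-dimensional hypercubic lattice, with coordination number $z=2d$. Let the walker jump along the lattice vector $\bm a$ with probability proportional to $e^{\bm f\cdot\bm a}$, where the force $\bm f$ has any direction. We define the bias by
\begin{equation}
\sqrt{1-B^2}=z\Big/\sum_{\bm a}e^{\bm f\cdot\bm a}\,.
\end{equation}
In 1D, or for a force along the main diagonal, $|B|$ is the difference between the total forward and backward probabilities. A closed path of $2k$ steps has probability $(1-B^2)^kz^{-2k}$. Hence $u(2k)=(1-B^2)^ku^{\circ}(2k)$, where $u^\circ$ refers to the unbiased walk, and Eq.~\ref{criterion} becomes
\begin{equation}
B^2\ \ge\ 1-\left[\frac{u^\circ(2n)}{u^\circ(2n-2)}+\frac1{2d}\right]^{-1}.
\label{lattice}
\end{equation}
Because $u^\circ$ decays only as a power law, the ratio tends to one. The critical bias thus increases with the walk length toward $1/\sqrt{2d+1}$.

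On the square lattice everything is explicit. Here $u^\circ(2n)=[4^{-n}\binom{2n}{n}]^2$~\cite{Feller}, so that
\begin{equation}
|B_c|=\sqrt{\frac{n^2-4n+1}{5n^2-4n+1}}\qquad(n\ge4),
\label{square}
\end{equation}
while walks of up to six steps have a monotonic PLR even without bias. With $g=1-B^2$ and the elliptic integral $K(s)=\int_0^{\pi/2}(1-s\sin^2\theta)^{-1/2}d\theta$, a standard contour inversion (Supplement S3) gives the survival probability
\begin{equation}
S(2n)=\frac{\pi}{2K(g)}+\frac{g^{\,n+1}}{2}\int_0^1\frac{\lambda^{\,n-1/2}}{1-g\lambda}\,\frac{K(1-\lambda)}{K(\lambda)^2+K(1-\lambda)^2}\,d\lambda\,.
\label{S2D}
\end{equation}
This is the 2D counterpart of the closed form of Ref.~\cite{MK1}. Its first term is the limit $S(\infty)$, which vanishes at $B=0$, and Eq.~\ref{PLR} then yields the PLR at any step number.

Returning to nonuniform landscapes, one may ask whether a bias $p_x-q_x>1/\sqrt3$ at every \emph{site} ensures monotonic decay. It does not, and the correct constant is larger. Consider any reversible network whose sites carry an integer coordinate $H$ that changes by $\pm1$ across each bond, and let $q_x=1-p_x$ be the total probability of lowering $H$ from site $x$. Tracks are examples, as are hypercubic lattices with $H$ the sum of the coordinates.

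Suppose that $q_x\le1/5$ everywhere. Each step multiplies $2^{-H}$, on average, by $p_x/2+2q_x\le4/5$. It follows that $u(2n)\le(4/5)^{2n}$ and $\rho^2\le16/25$. Two forward steps cannot produce a return, so $u(2)\le1-(4/5)^2=9/25$. The two bounds add to one, and Eq.~\ref{all} gives
\begin{equation}
p_x-q_x\ge\tfrac35\ \text{ at every site}\quad\Longrightarrow\quad\text{the PLR is monotonic at all lengths}.
\label{threefifths}
\end{equation}

The constant $3/5$ cannot be lowered, even in 1D. Take a uniform track with $1/5<q<1/2$, and reduce the single backstep probability $q_{-1}$ to a small $\epsilon$. Then $u(2)=pq+q(1-\epsilon)$. Closed paths that avoid the site $-1$ give $u(2n)\ge C_n(pq)^n$, where $C_n=\binom{2n}{n}/(n+1)$ is the Catalan number, so $\rho^2\ge4pq$. Hence
\begin{equation}
\rho^2+u(2)-1\ \ge\ p(5q-1)-q\epsilon\ >\ 0
\end{equation}
for small $\epsilon$, and all sufficiently long walks have a final peak. For biases between $1/\sqrt3$ and $3/5$, strengthening the forward bias at one site can therefore bring the peak back.

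We next ask what monotonic decay requires. The inequality in Eq.~\ref{criterion} is just the condition at the last step, so it is necessary on any network, reversible or not. If it holds at all lengths, then $u(2k)\le u(2)[1-u(2)]^{k-1}$ for $k\ge1$, and $\sum_{k\ge0}u(2k)\le2$. The renewal relation $S(\infty)=1/\sum_{k\ge0}u(2k)$~\cite{Feller} then gives $S(\infty)\ge1/2$.

Suppose that this is so from every site of a periodic track, whose mean velocity is $v$ sites per step. Each position of the walker is the last visit to its site with probability at least $1/2$. As in the Kesten--Spitzer--Whitman argument~\cite{Spitzer}, the mean number of distinct sites visited in $N$ steps is thus at least $(N+1)/2$. In 1D this number is $|v|N+o(N)$, and so
\begin{equation}
|v|\ge\tfrac12\,.
\label{speed}
\end{equation}
This constant is also optimal. Let $q_x$ alternate between $q<1/2$ and $\epsilon$, so that $v=1-q-\epsilon$. From either site $u(2)=p\epsilon+q(1-\epsilon)$, and the row sums of $J$ give $\rho\le\sqrt{p\epsilon}+\sqrt{q(1-\epsilon)}$. The resulting bound on $\rho^2+u(2)$ tends to $2q<1$ as $\epsilon\to0$. Monotonic decay at all lengths is therefore possible at speeds arbitrarily close to $1/2$, below the value $1/\sqrt3$ needed on a uniform track.

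No such saving is possible in dissipation. Consider a periodic network in any dimension, with finitely many sites per unit cell and at most $z$ neighbors per site. We do not assume reversibility, so futile chemical cycles are allowed. Let $\pi_x$ be the steady state normalized over one cell, and let $\phi_+=\pi_xP_{xy}$ and $\phi_-=\pi_yP_{yx}$ be the two fluxes across a bond. The entropy produced per step, in units of $k_B$, is $\sigma=\sum(\phi_+-\phi_-)\ln(\phi_+/\phi_-)$, summed over the bonds of one cell. Let $V_n$ be the largest number of sites reachable from one site in exactly $n$ steps.

In Supplement S4 we prove that if the PLR is monotonic from every site at all lengths up to $2n$, then
\begin{equation}
\sigma\ge\beta_n\ln\frac{1+\beta_n}{1-\beta_n},\qquad \beta_n^2=1-\Big(V_n^{-1/n}+\frac1z\Big)^{-1},
\label{sigman}
\end{equation}
whenever $\beta_n^2>0$. The right-hand side is the entropy production of a uniform walk with bias $\beta_n$. Since $V_n$ grows polynomially, monotonic decay at all lengths requires
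\begin{equation}
\sigma\ \ge\ \frac{1}{\sqrt{z+1}}\,\ln\frac{\sqrt{z+1}+1}{\sqrt{z+1}-1}\,.
\label{sigma}
\end{equation}
For every even $z$, equality is attained by the hypercubic walk driven along the diagonal with bias $1/\sqrt{z+1}$, which satisfies Eq.~\ref{lattice} for all $n$. On a track, the minimal cost is $\ln(2+\sqrt3)/\sqrt3\approx0.76\,k_B$ per step. We do not claim that Eq.~\ref{sigman} is optimal at finite $n$. For 100 steps on a track, where $V_n=n+1$, it gives $\beta_{50}\approx0.546$, compared with $0.573$ for the uniform walk.

In summary, the closed forms and critical bias of the uniform walk govern nonuniform tracks at every step number, provided the bias is measured bond by bond (Eqs.~\ref{compare} and \ref{trackBc}). A single inequality decides monotonic decay on every reversible network (Eq.~\ref{criterion}), and it leads to optimal conditions on the site bias, the speed and the dissipation (Eqs.~\ref{threefifths}, \ref{speed} and \ref{sigma}). For dynein, Ref.~\cite{MK1} quotes backstep fractions of 10 to 20\% and compares them with the uniform threshold. The upper end of that range coincides with the largest backstep probability that guarantees monotonic decay in every landscape. The guarantee needs the bound at each site and not only on average, so testing it would require site-resolved stepping data.

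\bigskip
\begin{center}\textbf{Supplementary Material}\end{center}

\noindent\textbf{S1. Growing a uniform path.}
We first record two facts about
\[
c_m(T)=1+\frac{m-1}{2(T-m)}-\frac{m+1}{2(T+m)},\qquad T>m\,.
\]

(a) As a function of real $T$, $c_m$ is decreasing and convex on an initial interval, possibly empty, and increasing afterward. For $m\le1$ it is increasing throughout. For $m\ge2$, the condition $c_m'\le0$ reads $[(T+m)/(T-m)]^2\ge(m+1)/(m-1)$, whose left side decreases with $T$. Where it holds, $c_m''=(m-1)/(T-m)^3-(m+1)/(T+m)^3>0$.

(b) For fixed $k$, the ratio
\[
r_m(k)=\binom{2k+m+2}{k+1}\Big/\binom{2k+m}{k}=4c_m(2k+m+2)
\]
increases with $m$. Indeed, with $\nu=k+m+1$ we have $(k+1)r_m(k)=\nu+2k+1+k(k+1)/\nu$, which is increasing for $\nu\ge k+1$.

Let $\mathcal P^m_k$ be the set of sequences with $k+m$ entries $+1$ and $k$ entries $-1$. Let $\mathcal D_k\subset\mathcal P^0_k$ consist of the $C_k$ sequences whose running sum is never negative. We call $k$ the size. We say that a set \emph{grows} if a uniform member can be turned into a uniform member of the set of the next size by a random insertion of one pair. If a set grows, so does its mirror image.

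Suppose that a path consists of some fixed steps and two freely chosen pieces, of sizes $i$ and $k-i$. Let the pieces come from sets with $A_i$ and $A'_{k-i}$ members, and suppose that these sets grow for all sizes up to $k$. Put $Z_k=\sum_iA_iA'_{k-i}$ and $r=Z_{k+1}/Z_k$. We claim that the composite set grows provided that
\begin{equation}
\{0\le i\le k: A_{i+1}/A_i\le r\}\ \text{ and }\ \{0\le i\le k: A'_{i+1}/A'_i\le r\}\ \text{ are intervals containing }k.
\label{star}
\end{equation}

The size of the first piece has distribution $\mu_k(i)=A_iA'_{k-i}/Z_k$, with cumulative $G_k(i)$. For $i\le k$, we have $\mu_{k+1}(i)\le\mu_k(i)$ exactly when $A'_{k-i+1}/A'_{k-i}\le r$. By Eq.~\ref{star}, the difference $\mu_{k+1}-\mu_k$ is nonpositive up to some $i$ and positive from there through $k+1$. It sums to zero, so $G_{k+1}(i)\le G_k(i)$. The same argument for the second piece gives $G_k(i-1)\le G_{k+1}(i)$.

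Now sample $i$ from $\mu_k$ and $i'$ from $\mu_{k+1}$ by inverting both cumulatives at the same uniform random number. The two inequalities force $i'\in\{i,i+1\}$. Given a uniform composite path, draw $i'$ conditionally on its value of $i$. Grow the first piece if $i'=i+1$, and the second piece otherwise. Given $i$ and $i'$, the resulting pieces are independent and uniform. Since $i'$ has distribution $\mu_{k+1}$, the new path is uniform, which proves the claim.

We now show that all $\mathcal D_k$ and $\mathcal P^m_k$ grow, by induction on the number of steps. For the empty path, insert $(+1,-1)$ in the case of $\mathcal D_0$, and either pair with equal probability in the case of $\mathcal P^0_0$. In each remaining case the pieces are shorter than the path.

(i) A member of $\mathcal D_{k+1}$ is uniquely of the form $(+1,D,-1,D')$ with $D\in\mathcal D_i$ and $D'\in\mathcal D_{k-i}$. Here $A_i=A_i'=C_i$ and $r=C_{k+2}/C_{k+1}$. Eq.~\ref{star} holds because $C_{i+1}/C_i=(4i+2)/(i+2)$ increases with $i$.

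(ii) For $m\ge1$, cut a member of $\mathcal P^m_k$ at its first arrival at $+1$. It consists of the mirror image of a member of $\mathcal D_i$, a step $+1$, and a member of $\mathcal P^{m-1}_{k-i}$. Here $r=r_m(k)$. For $i\le k$, fact (b) gives $C_{i+1}/C_i<(4k+2)/(k+1)=r_0(k)\le r$. For the second piece, $A'_{i+1}/A'_i=r_{m-1}(i)$. The set on which this is at most $r$ is an interval by (a), and it contains $k$ by (b). Thus Eq.~\ref{star} holds.

(iii) For $k\ge1$, a uniform member of $\mathcal P^0_k$ begins with $-1$ or $+1$ with equal probability. The remainder is a uniform member of $\mathcal P^1_{k-1}$ or of its mirror image. Keep the first step and grow the remainder. This completes the induction.

\medskip
\noindent\textbf{S2. Shape of the PLR for a distant starting site.}
Consider a uniform track and put $g=1-B^2$. The standard formulas are $F(2j)=(g/4)^j\binom{2j}{j}/(2j-1)$ and $S(2j,0)=4^{-j}\binom{2j}{j}$~\cite{Feller}. Together with $S(2j,B)\ge S(2j,0)$, they give
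\[
h_j\le\frac{g^j}{2j},\qquad \frac{h_{j+1}}{h_j}=\frac{g\gamma_j}{1-h_j},\qquad \gamma_j=\frac{2j-1}{2j+2}\,.
\]
The sequence $h_j$ is nonincreasing because $S$ is log-convex. We show that it is also convex. Since $\gamma_j<j/(j+1)$, the function $g^j(1-g\gamma_j)$ increases on $[0,1]$, and so
\[
h_j-h_{j+1}\le\frac{g^j}{2j}(1-g\gamma_j)\le\frac{3}{4j(j+1)}\,.
\]
Using $1-h_j\ge(2j-1)/(2j)$, we obtain
\[
\frac{1-h_{j+1}}{1-h_j}\le1+\frac{3}{(2j+2)(2j-1)}\le1+\frac{3}{(j+2)(2j-1)}=\frac{\gamma_{j+1}}{\gamma_j}\,.
\]
This says that $h_{j+1}/h_j$ is nondecreasing. Thus $h_j$ is log-convex, and hence convex.

By Eqs.~\ref{ratio} and \ref{key}, the difference $\text{PLR}(T,B)-\text{PLR}(T-2,B)$ has the sign of
\[
\Delta(T)=g\,c_m(T)+h_{(N-T)/2+1}-1\,.
\]
Interpolate $h$ linearly, so that the second term is nondecreasing and convex in $T$. By fact (a) of S1, $\Delta$ is convex on an initial interval and increasing afterward. It is therefore first nonincreasing and then nondecreasing, and the set where $\Delta\le0$ is an interval.

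\medskip
\noindent\textbf{S3. Survival on the square lattice.}
The series for $K$ gives $\sum_ku^\circ(2k)s^k=2K(s)/\pi$. By the renewal relation, the unbiased first return probabilities satisfy
\[
\sum_{k\ge1}F^\circ(2k)s^k=1-\frac{\pi}{2K(s)}\,.
\]
For $s$ off the cut $[1,\infty)$, the values of $(1-s\sin^2\theta)^{-1/2}$ lie in one quadrant and have modulus at least $(1+|s|)^{-1/2}$. Hence $|2K(s)/\pi|\ge[2(1+|s|)]^{-1/2}$. The generating function is therefore analytic off the cut, bounded near $s=1$, and $O(|s|^{1/2})$ at infinity.

For $k\ge1$ we may thus wrap Cauchy's integral for the $k$th coefficient around the cut. We substitute $s=1/\lambda$ and use $K(1/\lambda\pm i0)=\sqrt\lambda\,[K(\lambda)\pm iK(1-\lambda)]$ for $0<\lambda<1$~\cite{DLMF}. The result is
\[
F^\circ(2k)=\frac12\int_0^1\lambda^{k-3/2}\,\frac{K(1-\lambda)}{K(\lambda)^2+K(1-\lambda)^2}\,d\lambda\,.
\]
With bias, $F(2k)=g^kF^\circ(2k)$ and $S(\infty)=\pi/[2K(g)]$. Summing the geometric series in $S(2n)=S(\infty)+\sum_{k>n}F(2k)$ gives Eq.~\ref{S2D}.

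\medskip
\noindent\textbf{S4. The dissipation bound.}
Let $u^{(x)}$ denote the return probabilities from site $x$. Multiplying the last-step conditions for the lengths $2,4,\dots,2n$ gives
\begin{equation}
u^{(x)}(2n)^{1/n}+u^{(x)}(2)\le1\qquad\text{for every }x.
\label{local}
\end{equation}
The product of $J_{xy}=\sqrt{P_{xy}P_{yx}}$ along a closed path is the geometric mean of the probabilities of that path and its reverse, and so is at most their arithmetic mean. Summing over closed paths and applying Cauchy--Schwarz, we find
\begin{equation}
u^{(x)}(2k)\ge\sum_y\big[(J^k)_{xy}\big]^2\ge\frac{1}{V_k}\Big[\sum_y(J^k)_{xy}\Big]^2.
\label{loops}
\end{equation}

On periodic functions, $J$ acts as a finite matrix $\bar J$ indexed by the sites of one cell. This matrix is symmetric, nonnegative and irreducible. Let $\Lambda$ be its largest eigenvalue and $\psi$ the positive eigenvector, with $\sum_x\psi_x^2=1$. The matrix $Q_{xy}=(\bar J^k)_{xy}\psi_y/(\Lambda^k\psi_x)$ is stochastic, so Jensen's inequality gives
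\[
\ln\sum_y(J^k)_{xy}=k\ln\Lambda+\ln\sum_yQ_{xy}\frac{\psi_x}{\psi_y}\ \ge\ k\ln\Lambda+\sum_yQ_{xy}\ln\frac{\psi_x}{\psi_y}\,.
\]
The last term vanishes on averaging with the weights $\psi_x^2$, because $\psi_x^2Q_{xy}$ is symmetric. This step is a case of an inequality of Friedland and Karlin~\cite{FK}. Combining it with Eq.~\ref{loops} and the inequality of arithmetic and geometric means, we obtain
\[
\sum_x\psi_x^2\,u^{(x)}(2k)^{1/k}\ge\Lambda^2V_k^{-1/k}\,.
\]
The weights are the same for every $k$. We may therefore average Eq.~\ref{local} and use this bound for both $k=n$ and $k=1$. Since $V_1\le z$, the result is $\Lambda^2(V_n^{-1/n}+1/z)\le1$, that is, $\Lambda^2\le1-\beta_n^2$.

It remains to relate $\Lambda$ to $\sigma$. An inequality of the same form relates the spectral radius and asymptotic entropy of symmetric walks on groups~\cite{GMM}. Orient each bond so that $\phi_+\ge\phi_-$, and write $\phi_\pm=w\,e^{\pm\xi}/(2\cosh\xi)$ with $\xi\ge0$. The weights $w=\phi_++\phi_-$ sum to one over the bonds of a cell, and
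\[
\sigma=\sum w\,2\xi\tanh\xi,\qquad \sum\frac{w}{\cosh\xi}=\langle\sqrt\pi,\bar J\sqrt\pi\rangle\le\Lambda\le\sqrt{1-\beta_n^2}\,.
\]
Define $\Phi$ on $(0,1]$ by $\Phi(1/\cosh\xi)=2\xi\tanh\xi$. Its derivative is $\Phi'=-2(\cosh\xi+\xi/\sinh\xi)<0$. The bracket has $\xi$-derivative $\cosh\xi\,(\sinh\xi\cosh\xi-\xi)/\sinh^2\xi>0$, so $\Phi$ is decreasing and convex. Jensen's inequality now gives
\[
\sigma\ge\Phi\Big(\sum\frac{w}{\cosh\xi}\Big)\ge\Phi\Big(\sqrt{1-\beta_n^2}\Big)=\beta_n\ln\frac{1+\beta_n}{1-\beta_n}\,,
\]
which is Eq.~\ref{sigman}.

\begin{thebibliography}{99}

\bibitem{Polya} G. P\'olya, Math. Ann. \textbf{84}, 149 (1921).

\bibitem{Feller} W. Feller, \emph{An Introduction to Probability Theory and Its Applications}, Vol. 1, 3rd ed. (Wiley, New York, 1968), Chaps. III, XIII and XIV.

\bibitem{MK1} D. Mookerjee and S. Kostinski, Exact closed-form recurrence probabilities for biased random walks at any step number, EPL \textbf{149}, 62002 (2025); arXiv:2412.17994.

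\bibitem{MK2} D. Mookerjee and S. Kostinski, Closed-form survival probabilities for biased random walks at arbitrary step number, arXiv:2505.24814 (2025).

\bibitem{SG} S. Sarvaharman and L. Giuggioli, Closed-form solutions to the dynamics of confined biased lattice random walks in arbitrary dimensions, Phys. Rev. E \textbf{102}, 062124 (2020).

\bibitem{HTY} S.-R. Hsiau, T.-Y. Tsai, and Y.-C. Yao, Stochastic dominance of first return times for nearest-neighbor random walks on $\mathbb Z^d$, arXiv:2609.36728 (2026).

\bibitem{KF} A. B. Kolomeisky and M. E. Fisher, Annu. Rev. Phys. Chem. \textbf{58}, 675 (2007).

\bibitem{Kafri} Y. Kafri, D. K. Lubensky, and D. R. Nelson, Biophys. J. \textbf{86}, 3373 (2004).

\bibitem{LW} M. Luczak and P. Winkler, Building uniformly random subtrees, Random Struct. Algorithms \textbf{24}, 420 (2004).

\bibitem{Fleurat} W. Fleurat, Growing conditioned BGW trees with log-concave offspring distributions, arXiv:2411.03065 (2024).

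\bibitem{Keilson} J. Keilson, \emph{Markov Chain Models: Rarity and Exponentiality} (Springer, New York, 1979).

\bibitem{Spitzer} F. Spitzer, \emph{Principles of Random Walk}, 2nd ed. (Springer, New York, 1976), Sec. 4.

\bibitem{DLMF} \emph{NIST Digital Library of Mathematical Functions}, Sec. 19.7(i).

\bibitem{FK} S. Friedland and S. Karlin, Duke Math. J. \textbf{42}, 459 (1975).

\bibitem{GMM} S. Gou\"ezel, F. Math\'eus, and F. Maucourant, Sharp lower bounds for the asymptotic entropy of symmetric random walks, Groups Geom. Dyn. \textbf{9}, 711 (2015).

\end{thebibliography}

\end{document}
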